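\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Fillings of unit cotangent bundles via duality]{Symplectic fillings
of unit cotangent bundles via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Geiges--Kwon--Zehmisch on the
homotopy and diffeomorphism type of fillings of $ST^*(Q\times S^1)$,
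under weaker assumptions on~$Q$.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a closed Riemannian manifold. Its unit cotangent bundle
$ST^*L$ carries a contact structure that does not depend on the metric,
and the disc bundle $DT^*L$ is a Stein filling of it. One would like to
know whether other fillings can have a different topology. Because of
blow-ups, one restricts attention to fillings $(W,\omega)$ that are
\emph{symplectically aspherical}, meaning that $\omega$ vanishes
on~$\pi_2(W)$.

For $L=T^2$, Wendl~\cite{wend10} showed that all such fillings are
diffeomorphic. In higher dimensions the basic tool is a degree one
evaluation map on a space of holomorphic spheres. It was introduced by
Eliashberg--Floer--McDuff~\cite{mcdu91} and developed by
Oancea--Viterbo~\cite{oavi12} and Barth--Geiges--Zehmisch~\cite{bgz}.
The case $L=T^n$ was settled independently by
Bowden--Gironella--Moreno~\cite{bgm} and
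Geiges--Kwon--Zehmisch~\cite{gkz}; recently Zhou~\cite{zhou26} has
obtained homological uniqueness for Liouville fillings of a class of
contact manifolds that includes $ST^*T^n$. The main result
of~\cite{gkz} goes beyond tori and reads as follows.

\begin{thm}[Geiges--Kwon--Zehmisch]
\label{thm:main}
Let $Q$ be a closed manifold and $L=Q\times S^1$.

(a) Let $\dim Q\geq 3$ and $\chi(Q)=0$. If $Q$ is aspherical, or if
$Q=N\times F$ for a surface $F\neq S^2,\R\mathrm{P}^2$, then every
Stein filling of $ST^*L$ has the homotopy type of $DT^*L$.

(b) Let $Q$ be a product of spheres and unitary groups, one of the factors
being~$S^1$. Then every symplectically aspherical filling of $ST^*L$
is diffeomorphic to $DT^*L$.
\end{thm}

The purpose of this note is to give a simpler proof. The case $Q=S^1$
of~(b) is Wendl's four-dimensional theorem. It lies outside the arguments
of~\cite{gkz} as well as ours, and we quote it. All other cases
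follow from a single statement.

\begin{thm}
\label{thm:general}
Let $Q$ be a closed manifold of dimension $n-1\geq 2$ with infinite
fundamental group, $L=Q\times S^1$, and $(W,\omega)$ a symplectically
aspherical filling of $M=ST^*L$. Assume one of the following:
\begin{itemize}
\item[($\alpha$)] the inclusion $M\rightarrow W$ is injective on $\pi_1$;
\item[($\beta$)] $Q=N\times S^1$, and $\pi_1(N)$ has no non-trivial
perfect subgroup.
\end{itemize}
Then $W$ is obtained from $DT^*L$ by attaching an $h$-cobordism.
If the Whitehead group $\Wh(\pi_1(L))$ vanishes, $W$ is diffeomorphic
to $DT^*L$.
\end{thm}

Holomorphic curves are used to prove only one fact about~$W$: its interior
receives a proper map of degree one that can be homotoped into a copy of
$L$ in the boundary (Proposition~\ref{prop:degree}). The main
simplification is that, in these dimensions, the rest follows from
Poincar\'e duality with coefficients in $\Z[\pi_1(W)]$. This one argument
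replaces three parts of~\cite{gkz}: the computation of $H_*(W)$ from the
theory of subcritical fillings, the analysis of infinite holomorphic
strips in the universal cover, and the homotopy theory of simple spaces.
It also shows that the conclusion of~(a) holds for \emph{every} closed $Q$
of dimension at least two, see Remark~\ref{rem:finite}.

The second simplification concerns bubbling. A bubble would contract
a circle factor of $L$ in~$W$. Under~($\alpha$) this is impossible by
assumption. Under~($\beta$) we exclude it with Sard's theorem for
a circle-valued function on a surface (Lemma~\ref{lem:circle}).
This takes the place of the moving complex hypersurface argument
of~\cite{gkz}, with its second compactification, its pseudocycles and
its additional transversality conditions.

\begin{rem}
The compactification, the moduli space and the list of its degenerations
in Section~\ref{sec:curves} are those of~\cite{gkz}, as is the idea of
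using one circle factor to control the other. Pulling a chain back to the
moduli space and pushing it into a complex hypersurface is the method
of~\cite{bgm}, where it is carried out with pseudocycles or polyfolds;
Lemma~\ref{lem:circle} is an elementary instance of it. The use of
duality (with untwisted coefficients) and of the cobordism in
Section~\ref{subsection:diffeo} goes back to~\cite{bgz}.
Lemma~\ref{lem:onto} rests on a classical property of degree one maps,
cf.\ \cite[Chapter~2]{wall99}. Covering spaces and group ring
coefficients also appear in Floer-theoretic work on
fillings~\cite{shah26,zhou23}. No result of these papers is assumed below.
\end{rem}

Section~\ref{sec:curves} contains the analysis, for which we need only
transversality and compactness as in~\cite{mcsa12}. Part~(a) of
Theorem~\ref{thm:main} is proved in Section~\ref{subsection:homotopy}, and
part~(b), together with Theorem~\ref{thm:general}, in
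Section~\ref{subsection:diffeo}.

Throughout, $Q$ and $W$ are connected, all fillings are strong, and
$S^1=\R/2\pi\Z$.

\section{Holomorphic spheres}
\label{sec:curves}
In this section $Q$ is any closed manifold of dimension $n-1\geq 2$, the
manifold $L=Q\times S^1$ has a product metric, and $(W,\omega)$ is a
symplectically aspherical filling of $M=ST^*L$.

\subsection{A partial compactification}
\label{subsection:cap}
Write points of $T^*L=T^*Q\times T^*S^1$ as $(v,t,\varphi)$, where $t$ is
the momentum dual to $\varphi\in S^1$, and let $p\co T^*L\rightarrow L$
be the projection. The section $\{v=0,\,t=-1\}$ of $M$ defines a map
\[ j\co L\longrightarrow M\subset W.\]
Since $n\geq 3$, the projection $M\rightarrow L$ is an isomorphism
on~$\pi_1$. Call a loop in $L$ \emph{essential} if its lifts to $M$,
for example its image under~$j$, are not contractible in~$W$.

After scaling $\omega$ down and attaching a piece of the symplectisation,
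we may identify a collar of $M$ in $W$ symplectically with a collar of
$M$ in $DT^*L$. The coordinate $z=\rme^{t+\rmi\varphi}$ identifies $T^*L$
with $T^*Q\times\C^*$. Give $\CP^1=\C^*\cup\{0,\infty\}$ an area form equal
to $\rmd t\wedge\rmd\varphi$ on $\{|t|\leq 2\}$. Then
\[ Z:=W\cup_M\bigl((T^*Q\times\CP^1)\setminus\Int(DT^*L)\bigr)\]
is a symplectic manifold. In $Z\setminus W$ we have the subsets
\begin{gather*}
H_{\zeta}:=T^*Q\times\{\zeta\}\;\;\text{for $\zeta\in\{0,3,\infty\}$},\\
E:=\{|v|>1\}\times\CP^1,\qquad U:=T^*Q\times\{0<|z|<1/\rme\}.
\end{gather*}
The open set $E$ is connected, and $Z\setminus E$ is compact. The manifold
\[ Z^*:=Z\setminus(H_0\cup H_{\infty})
=W\cup_M\bigl(T^*L\setminus\Int(DT^*L)\bigr)\]
admits a deformation retraction $r\co Z^*\rightarrow W$, radial in the
fibres of~$T^*L$. In particular, $Z^*$ is symplectically aspherical.
Linear interpolation in the fibres, within $\{t\leq -1\}$, gives a homotopy
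\begin{equation}
\label{eqn:U}
r|_U\simeq j\circ p|_U.
\end{equation}

Choose a compatible almost complex structure $J_Q$ on $T^*Q$ that is
cylindrical on $\{|v|\geq 1\}$, so that $|v|$ is plurisubharmonic there.
Let $J$ be a compatible almost complex structure on $Z$ equal to
$J_Q\oplus\rmi$ outside $\Int(W)$. By a \emph{sphere} we mean a
non-constant $J$-holomorphic map $\CP^1\rightarrow Z$. We take $J$ generic
on $\Int(W)$, which gives the following two properties,
see \cite[Theorems~3.1.6 and~6.2.6, Remark~3.2.3]{mcsa12}.
\begin{itemize}
\item[(T1)] Simple spheres that meet $\Int(W)$ are Fredholm regular. The
regular simple spheres in a class $B$ form an oriented manifold of
dimension $2n+2c_1(B)$.
\item[(T2)] On the manifold of pairs $(u,u')$ of simple spheres that meet
$\Int(W)$ and have different images, the map
$(u,u')\mapsto(u(\infty),u'(0))$ is transverse to the diagonal of
$Z\times Z$.
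\end{itemize}

\begin{rem}
We recall why varying $J$ only on $\Int(W)$ is enough for~(T2). The
Sard--Smale argument requires the universal linearised operator of the
pair to be onto when restricted to vector fields that vanish at the two
evaluation points. An element of the cokernel solves the adjoint equation
away from these points. It vanishes on an open subset of each sphere, since
each has injective points mapped into $\Int(W)$ and off the other sphere.
By unique continuation it is zero.
\end{rem}

\subsection{The moduli space and its degenerations}
\label{subsection:moduli}
The \emph{standard spheres} $z\mapsto(v,z)$, $|v|>1$, foliate~$E$. They
represent a class $A\in H_2(Z)$ with $c_1(A)=2$ and $A\bullet H_{\zeta}=1$.

\begin{lem}
\label{lem:spheres}
Let $u$ be a sphere.
\begin{itemize}
\item[(i)] If $u$ meets $E$ or misses $\Int(W)$, it is a branched cover of
a fibre $\{v\}\times\CP^1$.
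\item[(ii)] The intersections of $u$ with each $H_{\zeta}$ are isolated
and positive, and $u$ meets $H_0\cup H_{\infty}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $u$ meets $E$, the subharmonic function $|v|\circ u$ attains a
maximum on $u^{-1}(E)$. The set where it does so is open and closed
in~$\CP^1$, so $u$ lies in~$E$. If $u$ misses $\Int(W)$, its
$T^*Q$-component is holomorphic, hence constant by exactness.

(ii) By~(i), $u$ is not contained in~$H_{\zeta}$. Near $H_{\zeta}$ the
projection to $\CP^1$ is holomorphic, which gives the first claim.
The second holds because $Z^*$ is symplectically aspherical.
\end{proof}

Thus a sphere of class $A$ meets each $H_{\zeta}$ exactly once and
transversely. So it is simple, and it has a unique parametrisation with
\[ u(\zeta)\in H_{\zeta}\;\;\text{for $\zeta\in\{0,3,\infty\}$}.\]
Let $\MM$ be the space of spheres of class $A$ parametrised in this way.
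They are all regular. Indeed, those not covered by~(T1) are fibres, for
which the linearised operator is the surjective operator
$\overline{\partial}$ on $T\CP^1\oplus\C^{n-1}$. Hence $\MM$ is an oriented
manifold of dimension $2n+4-6=2n-2$. By Lemma~\ref{lem:spheres}~(i), the map
\[ \ev\co\MM\times\CP^1\longrightarrow Z,\;\;\;(u,z)\longmapsto u(z)\]
restricts to a diffeomorphism $\ev^{-1}(E)\rightarrow E$.

By a \emph{nodal curve} we mean a pair of spheres $(u^0,u^{\infty})$
of total class $A$ with $u^0(\infty)=u^{\infty}(0)$ and
\[ u^0\bullet H_0=u^{\infty}\bullet H_{\infty}=1,\qquad
u^0\bullet H_{\infty}=u^{\infty}\bullet H_0=0.\]
These two spheres are simple and have different images. Neither covers a
fibre, so both meet $\Int(W)$ and miss~$E$. Let $\calS$ be the space of
nodal curves with a point marked anywhere on one of the two spheres,
modulo the reparametrisations that fix the nodal points. By (T1) and~(T2),
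$\calS$ is a (second countable) manifold with
\[ \dim\calS=(4n+4)-2n+2-8=2n-2.\]
Evaluation at the marked point is a smooth map
$\ev_{\calS}\co\calS\rightarrow Z$.

\begin{lem}
\label{lem:compact}
A sequence in $\MM$ whose members all meet a given compact subset of $Z$
has a subsequence that converges in~$\MM$, or whose images converge in the
Hausdorff sense to the image of a nodal curve.
\end{lem}

\begin{proof}
Each member is standard or lies in $Z\setminus E$, so the sequence stays
in a compact set. By Gromov compactness \cite[Chapter~5]{mcsa12}, a
subsequence converges to a stable map of class $A$ without marked points,
and the images converge. Since $A\bullet H_0=A\bullet H_{\infty}=1$,
Lemma~\ref{lem:spheres}~(ii) allows at most two non-constant components.
There is no constant component, for then the tree of components would have
at least three leaves, all non-constant. If there are two components, they
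form a nodal curve. If there is one, the convergence is in $C^{\infty}$
after reparametrisation. The three points of intersection with the
$H_{\zeta}$ then converge to distinct points, so the subsequence converges
in~$\MM$.
\end{proof}

\subsection{An essential circle}
The next lemma is needed only under assumption~($\beta$).

\begin{lem}
\label{lem:circle}
If $Q=N\times S^1$, the circle factor of $Q$ is essential.
\end{lem}

\begin{proof}
Let $\theta\co H_0=T^*Q\rightarrow S^1$ be the projection to that factor.
Lift the circle to a loop $v(s)$ in $T^*Q$ with $|v(s)|=2$ and
$\theta(v(s))=s$. If the lemma fails, the loop $s\mapsto(v(s),1)$ in
$E\cap Z^*$ extends to a smooth disc $w\co D^2\rightarrow Z^*$. Near
$\partial D^2$ the disc lies in~$E$, so it is transverse there to $\ev$
and $\ev_{\calS}$. Perturb it in the interior to make this true everywhere.

Then
\[ \Sigma:=\bigl\{(u,z,x)\in\MM\times\CP^1\times D^2\co u(z)=w(x)\bigr\}\]
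is a surface, possibly non-compact. As $\ev$ is a diffeomorphism over~$E$,
the boundary of $\Sigma$ is a single circle, and the function
\[ \Theta\co\Sigma\longrightarrow S^1,\;\;\;
(u,z,x)\longmapsto\theta(u(0))\]
maps it diffeomorphically onto~$S^1$. The analogous fibre product of
$\ev_{\calS}$ and $w$ has dimension zero. So, up to parametrisation, only
countably many nodal curves meet $w(D^2)$, and each of them meets $H_0$ in
one point. By Sard's theorem, $\Theta$ has a regular value $a$ such that
none of these points lies in $\theta^{-1}(a)$.

The spheres that occur in $\Theta^{-1}(a)$ meet both the compact set
$w(D^2)$ and the closed set $\theta^{-1}(a)\subset H_0$, and no nodal curve
does. By Lemma~\ref{lem:compact}, $\Theta^{-1}(a)$ is compact. But it is a
$1$-manifold with exactly one boundary point, a contradiction.
\end{proof}

\subsection{A map of degree one}
Here is the outcome of the analysis.

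\begin{prop}
\label{prop:degree}
Suppose that the circle $\{q\}\times S^1\subset Q\times S^1$ is essential.
Then there are a connected, oriented $2n$-manifold~$P$, a proper map
$f\co P\rightarrow Z^*$ of degree one, and a map $g\co P\rightarrow L$
such that $r\circ f\simeq j\circ g$.
\end{prop}

\begin{proof}
Suppose there is a nodal curve $(u^0,u^{\infty})$. Removing from $u^0$ a
small disc around its intersection with $H_0$ leaves a disc in~$Z^*$ with
boundary in~$U$. The $T^*Q$-component of this boundary is contractible,
and its $\C^*$-component winds once around~$0$. By~(\ref{eqn:U}), the
circle $\{q\}\times S^1$ is not essential. So there are no nodal curves.

Lemma~\ref{lem:compact} now says that $\ev$ is proper, and we have
$\ev^{-1}(Z^*)=\MM\times\C^*$. Let $\MM_0$ be the component of $\MM$ that
contains the standard spheres, and let $f$ be the restriction of $\ev$ to
$P:=\MM_0\times\C^*$. Then $f\co P\rightarrow Z^*$ is proper and a
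diffeomorphism over $E\cap Z^*$, so it has degree one for a suitable
orientation of~$P$.

Again by Lemma~\ref{lem:compact}, the non-standard spheres form a compact
subset of~$\MM$. Since $u(0)\in H_0$, there is a $\delta>0$ such that
$u(z)\in U$ for all $u\in\MM$ and $|z|=\delta$. The map $f$ is homotopic
to the map $f_{\delta}(u,z):=u(\delta z/|z|)$, which takes values in~$U$.
By~(\ref{eqn:U}) we can take $g:=p\circ f_{\delta}$.
\end{proof}

\section{Proof of the theorems}
We now work under the assumptions of Theorem~\ref{thm:general}. In
case~($\alpha$) the circle $\{q\}\times S^1$ is clearly essential. In
case~($\beta$) we give $L=N\times S^1\times S^1$ a product metric. The first
circle is essential by Lemma~\ref{lem:circle}, and we exchange the two
circles before defining $j$ and~$Z$. So Proposition~\ref{prop:degree}
applies in both cases.

\subsection{Homotopy type}
\label{subsection:homotopy}
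For an oriented $m$-manifold $Y$ without boundary and any local system
$\Lambda$ on~$Y$, the cap product with the fundamental class gives
isomorphisms
\[ H^k_c(Y;\Lambda)\cong H_{m-k}(Y;\Lambda)\;\;\;\text{and}\;\;\;
H^k(Y;\Lambda)\cong H^{\mathrm{lf}}_{m-k}(Y;\Lambda),\]
where $H^{\mathrm{lf}}_*$ is locally finite homology. Lefschetz duality for
compact manifolds with boundary likewise holds with local
coefficients. See \cite{span93} and \cite[Chapter~2]{wall99}. We denote a
local system and its pull-backs by the same letter.

\begin{lem}
\label{lem:onto}
The map $j\co L\rightarrow W$ is surjective on~$\pi_1$. For every local
system $\Lambda$ on~$W$, it is surjective on $H_*(\,\cdot\,;\Lambda)$ and
injective on $H^*(\,\cdot\,;\Lambda)$.
\end{lem}

\begin{proof}
Since $r\circ f\simeq j\circ g$ and $r$ is a homotopy equivalence, it
suffices to prove these statements for~$f$. The map $f$ lifts to a proper
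map into the covering of $Z^*$ with group $f_*\pi_1(P)$. A point of
$E\cap Z^*$ is a regular value of $f$ with a single preimage. So the lift
has degree one and is therefore onto, and the covering has only one sheet.

Because $f$ is proper of degree one, we have
\[ f_*\bigl(f^*c\cap[P]\bigr)=c\cap[Z^*].\]
For $c\in H^*_c(Z^*;\Lambda)$ the right-hand side runs through all of
$H_*(Z^*;\Lambda)$, so $f_*$ is onto. For $c\in H^*(Z^*;\Lambda)$ the
formula holds in locally finite homology, and it shows that $f^*c=0$
implies $c=0$.
\end{proof}

From now on let $\Lambda=\Z[\pi_1(W)]$, so that $H_*(W;\Lambda)$ is the
homology of the universal cover~$\widetilde{W}$.

\begin{prop}
\label{prop:homotopy}
The map $j\co L\rightarrow W$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $k\leq n-2$. By duality and Lemma~\ref{lem:onto},
\[ H_{k+1}(W,M;\Lambda)\cong H^{2n-k-1}(W;\Lambda)\hookrightarrow
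H^{2n-k-1}(L;\Lambda)=0,\]
since $2n-k-1>\dim L$. So $H_k(M;\Lambda)\rightarrow H_k(W;\Lambda)$ is
injective. The map $H_k(L;\Lambda)\rightarrow H_k(M;\Lambda)$ has the left
inverse~$p_*$, as every local system on $M$ is pulled back from~$L$.
Together with the surjectivity in Lemma~\ref{lem:onto}, this shows that
\begin{equation}
\label{eqn:iso}
j_*\co H_k(L;\Lambda)\longrightarrow H_k(W;\Lambda)
\end{equation}
is an isomorphism for $k\leq n-2$.

Let $K$ be the kernel of the surjection $\pi_1(L)\rightarrow\pi_1(W)$.
In case~($\alpha$) it is trivial. In case~($\beta$) we take $k=1\leq n-2$
in~(\ref{eqn:iso}) and find
\[ K/[K,K]=H_1(L;\Lambda)\cong H_1(\widetilde{W})=0.\]
So $K$ is a perfect subgroup of $\pi_1(N)\times\Z^2$. It therefore lies in
$\pi_1(N)$ and is trivial.

Thus $j$ is an isomorphism on~$\pi_1$, and (\ref{eqn:iso}) is the map
induced on the homology of the universal covers. Now
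$\widetilde{L}\simeq\widetilde{Q}$, and $\widetilde{Q}$ is a connected,
non-compact $(n-1)$-manifold. Hence for $k\geq n-1$ the source of the
surjection~(\ref{eqn:iso}) is zero. So (\ref{eqn:iso}) is an isomorphism
for all~$k$, and Whitehead's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
A closed aspherical manifold of positive dimension has infinite fundamental
group, and so has~$F$. A Stein filling $W$ is exact, hence symplectically
aspherical. It is built from a collar of $M$ by attaching handles of index
at least $n\geq 3$, so ($\alpha$) holds. Proposition~\ref{prop:homotopy}
gives $W\simeq L\simeq DT^*L$.
\end{proof}

\begin{rem}
\label{rem:finite}
Although Theorem~\ref{thm:main} does not require it,
Proposition~\ref{prop:homotopy}, and with it Theorem~\ref{thm:general},
also holds when $\pi_1(Q)$ is finite. Only the last paragraph of the proof
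changes. Passing to a finite cover of~$W$, we may assume $Q$ simply
connected. The one group left to consider is
$H_{n-1}(\widetilde{L})\cong\Z$, generated by~$[Q]$, so it is enough to see
that $j$ is injective on rational homology. Write $b$ for the sum of the
Betti numbers. The oriented sphere bundle $M\rightarrow L$ has a section,
hence
\[ 2b(L)=b(M)\leq b(W)+b(W,M)=2b(W).\]
So the surjection $H_*(L;\mathbb{Q})\rightarrow H_*(W;\mathbb{Q})$ of
Lemma~\ref{lem:onto} is bijective.
\end{rem}

\subsection{Diffeomorphism type}
\label{subsection:diffeo}
One more application of duality produces the $h$-cobordism.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The normal bundle of $j(L)$ in $M$ is the orthogonal complement of the
section in~$T^*L$, so its normal bundle in $W$ is~$T^*L$. Push $j(L)$ into
$\Int(W)$, and let $W_0\cong DT^*L$ be a closed tubular neighbourhood of
it. By Proposition~\ref{prop:homotopy}, the inclusion $W_0\rightarrow W$
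is a homotopy equivalence. Set $M_0:=\partial W_0$ and
$X:=W\setminus\Int(W_0)$.

The inclusions of $M_0$ and $M$ into $W$ are isomorphisms on~$\pi_1$
because $j$ is. So is the inclusion of~$X$, by general position, as $L$ has
codimension $n\geq 3$. Hence $M_0\rightarrow X$ and $M\rightarrow X$ are
isomorphisms on~$\pi_1$, and homology with coefficients in $\Lambda$ is
that of the universal covers. Excision and Lefschetz duality give
\begin{align*}
H_k(X,M_0;\Lambda)&\cong H_k(W,W_0;\Lambda)=0,\\
H_k(X,M;\Lambda)&\cong H^{2n-k}(X,M_0;\Lambda)\cong
H^{2n-k}(W,W_0;\Lambda)=0
\end{align*}
for all~$k$. By Whitehead's theorem, $X$ is an $h$-cobordism.

By the $s$-cobordism theorem~\cite{kerv65}, an $h$-cobordism of dimension
at least six is a product if the Whitehead group of its fundamental group
vanishes. In that case $W=W_0\cup X$ is diffeomorphic to~$W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
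If $\dim Q\geq 2$, then $Q=N\times S^1$ with $\pi_1(N)$ free abelian. So
($\beta$) holds, and $\Wh(\pi_1(L))=0$ because free abelian groups have
trivial Whitehead group~\cite{bhs64}. Theorem~\ref{thm:general} applies.
If $Q=S^1$, a symplectically aspherical filling is minimal, and every
minimal filling of $ST^*T^2$ is diffeomorphic to $T^2\times D^2$
by \cite[Corollary~4]{wend10}.
\end{proof}

\end{document}
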